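\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\vol{\mathrm{vol}}
\def\ric{\operatorname{ric}}
\def\tr{\operatorname{tr}}
\def\Sym{\operatorname{Sym}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\RR{\mathsf{R}}
\def\BB{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\ra{\triangleright}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Existence of solutions in noncommutative\\ and nonassociative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real analytic Einstein metric in dimension at least three, of any signature and cosmological constant, is locally isometric to the classical limit of a solution of twisted gravity, to all orders in the deformation parameter. No symmetry is assumed. The result holds for four theories: the symmetrized Einstein equation of a cochain twist, a real Einstein--Hilbert action that we construct for every exponential cochain twist, the symmetrized Einstein equation of the nonassociative $\RR$-flux background on spacetime, and the Einstein--Hilbert action of that background. The proof turns the consistency condition imposed by the Bianchi identity into a fourth order evolution equation for the position of the twist. For the two symmetrized equations we use convex integration to obtain solutions near an entire compact initial hypersurface.
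\end{abstract}

\paragraph*{Keywords:} nonassociative gravity, cochain twists, Einstein equations, convex integration
\paragraph*{MSC 2020:} 83C65, 53D55, 83C05, 35A10

\tableofcontents

\section{Introduction and summary}

A deformation of general relativity should have solutions close to those of general relativity. In this paper we establish this property, for analytic metrics, for theories of gravity obtained from cochain twists. We first recall these theories and explain why the question is not settled by ordinary perturbation theory.

\subsection{Einstein equations in twisted geometry}

A cochain twist of a Lie algebra of vector fields deforms tensor calculus into a calculus which is noncommutative and, in general, nonassociative. Barnes, Schenkel and Szabo \cite{BSS15} showed that this deformation is an equivalence of braided closed monoidal categories. Deformed and undeformed metrics can thus be identified, and, as those authors stress, any new physics must come from the action and its critical points. Their goal was a theory of gravity for the $\RR$-flux backgrounds of string theory, whose twist was found in \cite{MSS14}.

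Several field equations are now available. For cocycle twists they go back to Wess and collaborators \cite{ABDMSW05,ADMW06}; see \cite{Asc20} for the general Levi-Civita theorem. For the $\RR$-flux twist, following \cite{BSS16a,BSS16b,BF16}, Aschieri, Dimitrijevi\'c \'Ciri\'c and Szabo \cite{ADS18} constructed the Ricci tensor on phase space and derived from it a real correction to the Ricci tensor of spacetime. These Ricci tensors are not symmetric, so their vanishing imposes more equations than the metric has components. Herceg, Juri\'c, Samsarov and Smoli\'c \cite{HJSS24} therefore proposed to impose only the symmetric part.

Much less is known about solutions. The exact solutions of \cite{SS09,OS09,AC10} use twists which are adapted to special metrics, typically through Killing vectors, so that the corrections to the equations vanish. The solutions of \cite{HJSS24} are linear perturbations of the Schwarzschild metric, to first order in the deformation. Those of \cite{VBV21} use an ansatz in which the terms linear in the flux are treated as effective sources. We know of no earlier existence theorem, to all orders, for a general Einstein metric.

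\subsection{The Bianchi identity}

Write a deformed equation as $\Ric(g)-\Lambda g+\lambda^mE_m(g)+\cdots=0$. By the contracted Bianchi identity, the classical limit of any solution satisfies
\begin{equation}\label{eqn:introB}
\operatorname{div}E_m(g)-\tfrac12\,\dd\tr E_m(g)=0
\end{equation}
in addition to the Einstein equation. Since $E_m$ contains the twist, this condition does not hold automatically, and another such condition appears at each order.

The phenomenon is familiar in gravity with fixed background fields \cite{Kos04,Blu15}. So is the idea of regarding \eqref{eqn:introB} as an equation for a diffeomorphism: this is the St\"uckelberg method \cite{AGS03}, and a version of it is used in DeTurck's work on prescribed Ricci curvature \cite[Chapter 5]{Bes87}. Dynamical twists were considered in \cite{ACD08}. The resulting equation need not have any solutions, however. For twisted gravity it is nonlinear of fourth order, and for constant twists its linearization vanishes at a flat metric in Cartesian coordinates. We show that it becomes an evolution equation when the twist is in general position.

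\subsection{Overview}

Let $M$ be a real analytic manifold of dimension $n\geq3$. Let $\mathfrak g$ be a real Lie algebra of analytic vector fields on $M$ with finite basis $X_a$, and let $r=r^{ab}X_a\otimes X_b$ be real and antisymmetric. We write $\pi$ for the bivector field defined by $r$. Fix $\Lambda\in\mathbb R$. We study four equations, which are defined in Section \ref{sec:equations}:
\begin{itemize}
\item[(A)] $\Sym\Ric^F(g)=\Lambda g$, for any cochain twist $F$ with $F^{-1}=1+\lambda c\,r+O(\lambda^2)$ and $c\in\mathbb C^\times$.
\item[(B)] The Euler--Lagrange equation of the symmetrically ordered Einstein--Hilbert action for the cochain twist $F=\exp(-\ii\lambda r)$.
\item[(C)] $\Sym\Ric^\circ(g)=\Lambda g$, where $\Ric^\circ$ is the spacetime Ricci tensor of \cite{ADS18} for a constant flux $\RR\neq0$ on $M=\mathbb R^n$.
\item[(D)] The Euler--Lagrange equation of the action $\int\big(\tr_g\Ric^\circ(g)-(n-2)\Lambda\big)\vol_g$.
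\end{itemize}
No cocycle condition is imposed. Cases (A) and (B) include both the Abelian twist and the phase space $\RR$-flux twist of \cite[Section 6]{BSS15}.

\begin{theo}\label{theo:local}
Let $(N,g)$ be a real analytic pseudo-Riemannian $n$-manifold with $\Ric(g)=\Lambda g$, and let $p\in N$. Fix one of the equations {\rm(A)--(D)} and a point $x_0\in M$, with $\pi(x_0)\neq0$ in cases {\rm(A)} and {\rm(B)}. Then there are a neighbourhood $U$ of $x_0$, an analytic open embedding $\varphi:U\to N$ with $\varphi(x_0)=p$, and analytic symmetric tensors $g_1,g_2,\dots$ on $U$, such that
\begin{equation}\label{eqn:solution}
g_\lambda=\varphi^*g+\lambda g_1+\lambda^2g_2+\cdots
\end{equation}
solves the equation to all orders in $\lambda$. The $3$-jet of $\varphi$ at $x_0$ can be prescribed arbitrarily outside a proper algebraic subset. The $g_j$ can be taken real whenever the equation is real, as it is in cases {\rm(B)}, {\rm(C)} and {\rm(D)}.
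\end{theo}

Positive definite Einstein metrics are analytic in harmonic coordinates \cite{DK81}, so the theorem applies to all of them. For (A) and (C) the solution can be made global in space. We call a hypersurface \emph{spacelike} if its induced metric is definite.

\begin{theo}\label{theo:global}
\begin{itemize}
\item[(i)] Let $g$ be an analytic metric on $M$ with $\Ric(g)=\Lambda g$. Let $\Sigma\subset M$ be a compact analytic spacelike hypersurface with a conormal field $\nu$ such that $\pi(\nu,\cdot)$ is nowhere zero. Then {\rm(A)} has a solution \eqref{eqn:solution} on a neighbourhood of $\Sigma$, with the $2$-jet of $\varphi$ along $\Sigma$ arbitrarily close to that of the identity.
\item[(ii)] Let $\Sigma$ be a closed ball of any radius in the hyperplane $\{x^n=0\}\subset\mathbb R^n$, and suppose that $\RR(\dd x^n,\cdot,\cdot)\neq0$. Let $\iota$ be an analytic spacelike embedding of $\Sigma$ in a manifold $(N,g)$ as in Theorem \ref{theo:local}. Then {\rm(C)} has a solution \eqref{eqn:solution} on a neighbourhood of $\Sigma$, with $\varphi|_\Sigma$ arbitrarily $C^2$-close to $\iota$.
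\end{itemize}
\end{theo}

Like the equations, the solutions are formal in $\lambda$. They are local in time, and we do not treat metrics which are merely smooth. We make no claim about the unsymmetrized Ricci equations, or about the vielbein actions of \cite{ABDMSW05,BSS16b}.

\subsection{Outline}

Section \ref{sec:equations} defines the four equations and computes their leading corrections. Section \ref{sec:formal} reduces existence to the invertibility of one principal symbol. In Section \ref{sec:symbols} we compute this symbol in the four cases and obtain Theorem \ref{theo:local}. Theorem \ref{theo:global} is proved in Section \ref{sec:global}.

\section{\label{sec:equations}Twisted field equations}

In this section we express the twisted equations in terms of ordinary tensors. Only the first nonzero correction will be needed explicitly.

\subsection{Notation}

We write $\ip\cdot\cdot$ for the metric $g$ and use it to identify vectors with covectors. Its Levi-Civita connection and curvature are $\nabla$ and $\Rm$. We set $\xi\odot v=\xi\otimes v+v\otimes\xi$, and for a symmetric tensor $u$ we set
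\[
\bar u=u-\tfrac12(\tr u)\,g~,\qquad \beta_gu=\operatorname{div}\bar u~.
\]
The operator $E_0(g)=\Ric(g)-\Lambda g$ satisfies the Bianchi identity $\beta_gE_0(g)=0$. For an endomorphism valued $2$-form $K$ let $(\ric K)(Y,Z)=\tr(X\mapsto K(X,Y)Z)$.

To a vector field $X$ we associate the Lie derivatives
\[
H_X=g^{-1}L_Xg~,\qquad C_X=L_X\nabla~.
\]
The tensor $C_X$ is a section of $S^2T^*M\otimes TM$, and differs from $\nabla^2X$ by a curvature term. Regarded as an endomorphism valued $1$-form it satisfies
\begin{equation}\label{eqn:HC}
\nabla H_X=C_X+C_X^T~,\qquad \dd^\nabla C_X=L_X\Rm~,
\end{equation}
where $T$ denotes the adjoint. For $X=X_a$ we write $L_a$, $H_a$ and $C_a$.

\begin{defi}\label{defi:deformation}
A \emph{deformation of order $m\geq1$} of the Einstein operator is a series $E=E_0+\sum_{j\geq m}\lambda^jE_j$ of operators with values in symmetric tensors. The components of $E_j(g)$ are required to be polynomials in $g$, $g^{-1}$ and the derivatives of $g$, whose coefficients are holomorphic on a complex neighbourhood of each point, independent of $j$.
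\end{defi}

All four equations will have the form $E(g)=0$. For an action $S$ we define $E$ by $\delta S=-\int\ip{\bar E(g)}{\delta g}\vol_g$. The Einstein--Hilbert density
\[
\LL(g)=\big(\tr\Ric(g)-(n-2)\Lambda\big)\vol_g
\]
then gives $E_0$.

\subsection{Cochain twisting of the Ricci tensor}

Under the equivalence of \cite{BSS15}, twisted tensors correspond to formal series of ordinary tensors, and braided symmetrization corresponds to the ordinary symmetrization $\Sym$. Equivariant linear operations are unchanged, while an equivariant bilinear operation $b$ becomes $b\circ F^{-1}$. We take the formulas given by this rule as definitions.

Write $F^{-1}=1\otimes1+\sum f\otimes f'$ with $f,f'$ in the augmentation ideal of $U\mathfrak g$, which acts by Lie derivatives $\ra$. This ideal sends connections to tensors. The twisted Levi-Civita connection is the torsion-free connection $\nabla^F=\nabla+S$ with
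\[
\nabla^Fg+\sum(f'\ra\nabla^F)\cdot(f\ra g)=0~,
\]
where the dot is the action of endomorphisms on tensors. This says that
\[
g\big(S(Y,Z),W\big)+\sum(f\ra g)\big((f'\ra\nabla^F)(Y,Z),W\big)
\]
is antisymmetric in $Z,W$. It is also symmetric in $Y,Z$, so it vanishes. This determines $S$ uniquely by recursion, and $S=-\lambda c\,r^{ab}H_aC_b+O(\lambda^2)$.

As in \cite{ADS18,Asc20}, the curvature is the square of the connection:
\[
\Rm^F=\Rm(\nabla^F)+\sum(f\ra\nabla^F)\wedge(f'\ra\nabla^F)~,\qquad \Ric^F=\ric\Rm^F~.
\]
For the Moyal twist these formulas read $g_{\rho\sigma}\star\Gamma^\sigma_{\mu\nu}=\frac12(\partial_\mu g_{\nu\rho}+\partial_\nu g_{\mu\rho}-\partial_\rho g_{\mu\nu})$ and $\Rm^F=\dd\Gamma+\Gamma\wedge_\star\Gamma$. The convention of \cite{ABDMSW05} results from exchanging the legs of $F$.

By \eqref{eqn:HC},
\[
\Rm^F=\Rm-\lambda c\,r^{ab}\big(C_a^T\wedge C_b+H_aL_b\Rm\big)+O(\lambda^2)~.
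\]
Let $\tr C_a$ be the vector obtained by contracting the two covariant indices. Then
\[
\ric(C_a^T\wedge C_b)(Y,Z)=\ip{\tr C_a}{C_b(Y,Z)}-\ip{C_a(Y,\cdot)}{C_b(Z,\cdot)}~.
\]
The last term becomes antisymmetric in $Y,Z$ on contraction with $r^{ab}$. Hence (A) is a deformation of order one, with
\begin{equation}\label{eqn:EA}
E_1=-c\,r^{ab}\big(\ip{\tr C_a}{C_b(\cdot,\cdot)}+\Sym\ric(H_aL_b\Rm)\big)~.
\end{equation}

\subsection{Cochain twisting of the action}

Let $F=\exp(-\ii\lambda r)$. The symmetrized star product $a\circ b=\frac12(a\star b+b\star a)$ is given by the real element $\cos(\lambda r)$. The nested product $a_1\circ(a_2\circ(\cdots\circ a_d))$ is given by an element $J_d\in(U\mathfrak g)^{\otimes d}[[\lambda]]$ with
\[
J_d=1-\frac{\lambda^2}2\sum_i\Big(\sum_{j>i}r_{ij}\Big)^2+O(\lambda^4)~.
\]
Let $T_d$ be the projection of $J_d$ to the augmentation ideal in every leg, with $T_0=1$. Each factor $r_{ij}$ involves two legs, so $T_d=O(\lambda^{d/2})$. Writing $\LL^{(d)}$ for the $d$-th derivative of $\LL$ at $g$, we define the \emph{symmetrically ordered Einstein--Hilbert density} by
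\begin{equation}\label{eqn:LF}
\LL^F(g)=\sum_{d\geq0}\frac1{d!}\,\LL^{(d)}\big(T_d\ra g^{\otimes d}\big)~.
\end{equation}

To see the meaning of this formula, note that the counit in any leg sends $J_d$ to $J_{d-1}$. Thus $J_d$ is the sum, over subsets $I\subset\{1,\dots,d\}$, of $T_{|I|}$ placed in the legs $I$. For a polynomial density $\ell(g,\dots,g)$, with $\ell$ symmetric and $d$-linear, \eqref{eqn:LF} therefore equals $\ell(J_d\ra g^{\otimes d})$. In other words, products are replaced by symmetrized star products. For the Moyal twist this is Weyl ordering.

We have $T_1=0$ and, modulo $\lambda^4$, $T_2=-\frac{\lambda^2}2r_{12}^2$, $T_3=-\frac{\lambda^2}2(r_{12}r_{13}+r_{13}r_{12})$ and $T_d=0$ for $d\geq4$. Hence (B) is a real deformation of order two, with $\LL^F=\LL+\lambda^2\LL_2+O(\lambda^4)$ and
\begin{equation}\label{eqn:L2}
\LL_2=-r^{ab}r^{cd}\Big(\tfrac14\LL''(L_aL_cg,L_bL_dg)+\tfrac16\LL'''(L_aL_cg,L_bg,L_dg)\Big)~.
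\end{equation}

\subsection{The $\RR$-flux background}

Let $\RR^{abc}$ be a nonzero constant real trivector on $\mathbb R^n$, and take $X_a=\partial_a$. Then $H_a=g^{-1}\partial_ag$ and $C_a=\partial_a\Gamma$. Put $\lambda=-\ell_s^3/12$, where $\ell_s$ is the string length. In matrix notation, and up to the order of its two indices, the spacetime Ricci tensor displayed in \cite[Section 1]{ADS18} is $\Ric^\circ=\Ric+\lambda\ric K+O(\lambda^2)$, where
\[
K=\RR^{abc}\big(\dd^\nabla(H_aH_bC_c)-C_a\wedge H_bC_c+H_aC_b\wedge C_c\big)~.
\]
Here the terms of that formula with an undifferentiated Christoffel symbol have been collected in $\dd^\nabla$. By \eqref{eqn:HC},
\begin{equation}\label{eqn:K}
K=\RR^{abc}\big(C_a^T\wedge H_bC_c+H_aC_b^T\wedge C_c+2H_aC_b\wedge C_c+H_aH_bL_c\Rm\big)~.
\end{equation}
The formula of \cite{ADS18} is given to first order in the flux. We allow arbitrary real higher order terms of the type in Definition \ref{defi:deformation}, so our results do not depend on them. Both (C) and (D) are deformations of order one.

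\section{\label{sec:formal}Formal solutions}

We now fix a deformation $E$ of order $m$ and give a criterion under which all of its consistency conditions can be solved on one neighbourhood.

\subsection{The consistency equation}

Put
\[
\BB_\lambda(g)=\lambda^{-m}\beta_gE(g)=\BB(g)+O(\lambda)~,\qquad\BB(g)=\beta_gE_m(g)~.
\]
Let $(N,g)$ be an analytic Einstein manifold. For a local diffeomorphism $\varphi$ from $M$ to $N$ write $g_0=\varphi^*g$, and let
\[
Qv=D\BB_{g_0}(L_vg_0)~.
\]
This is the linearization of $\varphi\mapsto\BB(\varphi^*g)$, with the variation of $\varphi$ written as $\dd\varphi(v)$. Principal symbols are defined by replacing $\partial$ by $\xi$.

\begin{defi}
The deformation is \emph{regular} at $(x_0,p)$ if the following hold.
\begin{itemize}
\item[(i)] For every $\varphi$ the operator $Q$ has order at most four, and its fourth order symbol $\sigma(\xi)$ depends only on the $3$-jet of $\varphi$.
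\item[(ii)] The symbol $\sigma(\xi)$ is invertible for some $3$-jet with $\varphi(x_0)=p$ and some $\xi\in T^*_{x_0}M$.
\end{itemize}
\end{defi}

By (i), $\BB(\varphi^*g)=0$ is a quasilinear system of $n$ equations of order four for $\varphi$. The function $\det\sigma(\xi)$ is polynomial in $\xi$, the $3$-jet and $(\det\dd\varphi)^{-1}$. By (ii), every $3$-jet outside a proper algebraic subset therefore has a noncharacteristic covector. Choose a hypersurface with this conormal at $x_0$, and analytic Cauchy data on it which induce the given jet. The Cauchy--Kovalevskaya theorem then gives

\begin{lem}\label{lem:phi}
If $E$ is regular at $(x_0,p)$, then every $3$-jet outside a proper algebraic subset is the jet of an analytic local diffeomorphism $\varphi$ such that $\BB(\varphi^*g)=0$ and $Q$ has a noncharacteristic covector at $x_0$.
\end{lem}

\subsection{Linear equations on a fixed domain}

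We have to solve infinitely many linear equations without shrinking the domain. For a bounded open set $\omega\subset\mathbb C^{d-1}$ put
\[
\Omega(\omega,\delta)=\big\{(z',z_d):z'\in\omega,\ |z_d|<\delta\operatorname{dist}(z',\partial\omega)\big\}~.
\]
We use the linear Cauchy--Kovalevskaya theorem in the following form. Consider a square linear system with holomorphic coefficients near $0$, for which $\dd z_d$ is noncharacteristic. There is $\delta>0$ such that, for all $\omega$ in a small neighbourhood of $0$, every Cauchy problem with data holomorphic on $\omega$ and source holomorphic on $\Omega(\omega,\delta)$ has a unique holomorphic solution on $\Omega(\omega,\delta)$. For bounded data and sources this is the linear theorem of \cite{Wal85}, after reduction to first order. The general case follows by exhausting $\omega$ by the sets $\{\operatorname{dist}(\cdot,\partial\omega)>\epsilon\}$, since $\delta$ depends only on the coefficients.

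Let $g_0$ be an analytic Einstein metric near $0$. Suppose that $\nu=\dd x^n$ is not null, and put $\Sigma=\{x^n=0\}$. We write $\beta$ and $DE_0$ for the operators at $g_0$. They satisfy $\beta DE_0=0$ and $DE_0(L_vg_0)=0$. The operator
\[
Wh=DE_0h-\tfrac12L_{\beta h}\,g_0
\]
has principal symbol $-\frac12\ip\xi\xi$. The next lemma is the usual treatment of the linearized Einstein equation, with attention to the domain.

\begin{lem}\label{lem:linear}
Let $e$ be a holomorphic symmetric tensor on $\Omega=\Omega(\omega,\delta)$ with $\beta e=0$, where $\omega$ and $\delta$ are small.
\begin{itemize}
\item[(i)] If $\bar e(\nu,\cdot)=0$ on $\Sigma$, then the solution of $Wh=e$ with zero Cauchy data satisfies $DE_0h=e$.
\item[(ii)] There are arbitrarily small neighbourhoods $\omega$ of $0$ such that $DE_0h=e$ has a holomorphic solution on $\Omega$ for every such $e$.
\end{itemize}
\end{lem}

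\begin{proof}
(i) Put $Z=\beta h$. Applying $\beta$ to $Wh=e$ gives $\nabla^\mu\nabla_\mu Z+\Lambda Z=0$. On $\Sigma$ we have $Z=0$ and $-\frac12\ip\nu\nu\partial_n^2h=e$. Hence $\partial_nZ=(\partial_n^2\bar h)(\nu,\cdot)=0$ there. By uniqueness $Z=0$.

(ii) By the Gauss--Codazzi equations, $\bar E_0(\nu,\cdot)$ on $\Sigma$ consists of the Hamiltonian and momentum constraints for the induced metric $\gamma$ and the second fundamental form. Vary $\gamma$ by $\psi\gamma$, and vary the second fundamental form by the trace-free part of $L_Y\gamma$. The linearized constraints become a square system of second order for $(\psi,Y)$ on $\Sigma$. Up to nonzero factors its symbol is
\[
(\psi,Y)\longmapsto\Big((n-2)\ip kk\psi~,\ \ip kkY+\tfrac{n-3}{n-1}\ip kY\,k\Big)~,
\]
which is invertible for non-null $k$. Take for $\omega$ a domain $\Omega(\omega',\delta')\subset\mathbb C^{n-1}$ on which this system is always solvable. We obtain $h_0$, affine in $x^n$ and holomorphic over $\omega$, such that $e-DE_0h_0$ satisfies the hypothesis of (i).
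\end{proof}

\subsection{Extension to all orders}

\begin{propo}\label{propo:allorders}
Let $g_0$ be an analytic Einstein metric near $x_0$ with $\BB(g_0)=0$. Suppose that $Q$ has a noncharacteristic covector at $x_0$. Then $E(g_\lambda)=0$ has a solution $g_\lambda=g_0+O(\lambda)$ whose coefficients are analytic on one neighbourhood of $x_0$. If $E$ is real, they can be taken real.
\end{propo}

\begin{proof}
Choose coordinates centred at $x_0$ in which $\dd x^n$ is non-null and noncharacteristic for $Q$. Choose $\Omega$ such that Lemma \ref{lem:linear} (ii) holds, $Q$ is surjective on holomorphic sections, and the coefficients of all $E_j$ are holomorphic.

We solve $E=0$ and $\BB_\lambda=0$ together. Suppose that $g=g_0+O(\lambda)$ has holomorphic coefficients on $\Omega$ and that
\[
E(g)=\lambda^ke+O(\lambda^{k+1})~,\qquad\BB_\lambda(g)=\lambda^kf+O(\lambda^{k+1})~.
\]
For $k=1$ this holds with $g=g_0$. Since $\beta_gE(g)=\lambda^m\BB_\lambda(g)=O(\lambda^{k+1})$, we have $\beta e=0$. We can therefore solve successively
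\[
DE_0h=-e~,\qquad Qv=-f-D\BB_{g_0}(h)
\]
on $\Omega$. As $DE_0(L_vg_0)=0$, the metric $g+\lambda^k(h+L_vg_0)$ satisfies both equations modulo $\lambda^{k+1}$. This completes the induction. If $E$ is real, then all the Cauchy problems used are real, and so are their solutions.
\end{proof}

\section{\label{sec:symbols}The four symbols}

By Lemma \ref{lem:phi} and Proposition \ref{propo:allorders}, Theorem \ref{theo:local} follows once we show that (A)--(D) are regular. In this section $g$ denotes the Einstein metric pulled back by $\varphi$.

\subsection{Jets of the diffeomorphism}

The tensors $H_a$ and $L_a\Rm$ depend on the $2$-jet of $\varphi$, and $C_a$ depends on its $3$-jet. Composing $\varphi$ with a diffeomorphism which agrees with the identity to second order at $x_0$, and has third derivative $t\in S^3T^*\otimes T$ there, makes the change
\begin{equation}\label{eqn:deltaC}
C_a\longmapsto C_a+t(X_a,\cdot,\cdot)~.
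\end{equation}
In particular, under $\delta g=L_vg$ the variation of $C_a$ has symbol $\xi_a\,\xi\otimes\xi\otimes v$, where $\xi_a=\xi(X_a)$.

Contraction with a nonzero vector maps $S^3T^*$ onto $S^2T^*$. Thus, if $Z=z^aX_a$ has constant coefficients and $Z(x_0)\neq0$, we can give $C_Z$ any value at $x_0$ without changing the $2$-jet. The second derivatives of $\varphi$ can be used to give the Christoffel symbols, and hence $\partial g$, any values at $x_0$.

We need to show that a polynomial is not identically zero, so we may complexify. We can then assume $\ip\xi\xi=1$ and use orthonormal bases in any signature. A prime denotes restriction to $\xi^\perp$. In cases (A) and (B) we choose $\xi$ with $\pi(\xi,\cdot)\neq0$ at $x_0$, and put $Z=r^{ab}\xi_aX_b$ with the coefficients evaluated at $x_0$.

\subsection{The Ricci equations}

In cases (A) and (C) the tensor $E_1$ depends on the $3$-jet of $\varphi$. Hence condition (i) of regularity holds, and $\sigma(\xi)v=\bar u(\xi,\cdot)$, where $u$ is the symbol of the variation of $E_1$.

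\begin{propo}\label{propo:A}
Equation {\rm(A)} is regular, and
\begin{equation}\label{eqn:sigmaA}
c^{-1}\sigma(\xi)v=\ip v{\tr C_Z'}\,\xi-\ip v{C_Z(\xi,\cdot)}'~.
\end{equation}
\end{propo}

\begin{proof}
By \eqref{eqn:EA} and the antisymmetry of $r$, we have $c^{-1}u=-\ip v{C_Z(\cdot,\cdot)}+\ip v{\tr C_Z}\,\xi\otimes\xi$. Therefore $c^{-1}\bar u(\xi,\cdot)=\ip v{\tr C_Z}\,\xi-\ip v{C_Z(\xi,\cdot)}$, which is \eqref{eqn:sigmaA}. Let $k_1,\dots,k_{n-1}$ be a basis of $\xi^\perp$. The $n$ vectors $\tr C_Z'$ and $C_Z(\xi,k_j)$ can be prescribed independently, and we choose them to form a basis.
\end{proof}

For the $\RR$-flux it is convenient to polarize \eqref{eqn:K}. Put
\[
\Theta(C,\tilde C;H)=\tilde C^T\wedge HC-C^T\wedge H\tilde C+H(C^T\wedge\tilde C-\tilde C^T\wedge C)+2H(C\wedge\tilde C-\tilde C\wedge C)~.
\]
The variation of $K$ with respect to the $C_a$ is $\RR^{abc}\Theta(\delta C_a,C_b;H_c)$. For $C=\xi\otimes\xi\otimes v$ and $\tilde C=\eta\otimes\eta\otimes w$, with arbitrary $\xi,\eta$, multiplication of rank one endomorphisms gives
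\[
\Theta(X,Y)V=(\xi\wedge\eta)(X,Y)\,\big(\ip\eta Vy+\ip\xi V\tilde y\big)~,
\]
where
\begin{equation}\label{eqn:y}
\begin{aligned}
y&=-\ip{Hv}w\,\xi+\ip vw\,H\xi+2\ip\xi w\,Hv~,\\
\tilde y&=-\ip{Hv}w\,\eta+\ip vw\,H\eta+2\ip\eta v\,Hw~.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eqn:ricTheta}
\ric\Theta=\ip\xi y\,\eta\otimes\eta-\ip\eta y\,\xi\otimes\eta+\ip\xi{\tilde y}\,\eta\otimes\xi-\ip\eta{\tilde y}\,\xi\otimes\xi~.
\end{equation}

\begin{propo}\label{propo:C}
Equation {\rm(C)} is regular.
\end{propo}

\begin{proof}
Let $\xi$ be a unit covector, let $H=\xi\otimes\xi$, and write $\eta=k+\mu\xi$ with $k\perp\xi$. Then
\[
y=\big(\ip vw+\ip v\xi\ip w\xi\big)\xi~,\qquad
\tilde y=-\ip v\xi\ip w\xi\,\eta+\big(\mu\ip vw+2\ip\eta v\ip w\xi\big)\xi~.
\]
Substituting in \eqref{eqn:ricTheta}, we find for $u=\Sym\ric\Theta$ that
\begin{equation}\label{eqn:sigmaC}
\bar u(\xi,\cdot)=-\tfrac12\ip kk\ip vw\,\xi+\Big(\mu\big(\ip vw+\ip v\xi\ip w\xi\big)+\ip kv\ip w\xi\Big)k~.
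\end{equation}
Choose $\xi$ and a covector $\alpha$ with $Z=\RR(\xi,\cdot,\alpha)\neq0$. Arrange that $H_c=\alpha_c\,\xi\otimes\xi$ and $C_Z=\sum_jk_j\otimes k_j\otimes\xi$ at $x_0$, where $k_j$ is an orthonormal basis of $\xi^\perp$. Summing \eqref{eqn:sigmaC} over $j$ shows that $\sigma(\xi)$ is the identity on $\xi^\perp$ and multiplies $\xi$ by $-(n-1)/2$.
\end{proof}

\subsection{The actions}

Let $S_m$ be the first correction to the action. For a compactly supported vector field $w$,
\[
DS_m(L_wg)=2\int\BB(g)(w)\,\vol_g~.
\]
The mixed second variation of $S_m$ along the flows of $v$ and $w$ is therefore $2\int(Qv)(w)\vol_g$, up to terms of order at most one. Here the order of a bilinear expression is its order after all derivatives have been moved onto one argument. It suffices to compute this second variation.

The density of $S_m$ is natural in $g$ and the $X_a$ jointly. We may thus keep $g$ fixed and move the $X_a$ instead. Their first variations are $v_a=[X_a,v]$ and $w_a=[X_a,w]$. Their mixed second variation is a double bracket, and contributes only terms of order at most two.

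\begin{propo}\label{propo:B}
Equation {\rm(B)} is regular.
\end{propo}

\begin{proof}
Write $\equiv$ for equality of densities modulo divergences. Differentiating the identity $\LL'(L_Xg)\equiv0$ with respect to $g$ gives
\[
\LL''(L_Xg,h)\equiv-\LL'(L_Xh)~,\qquad
\LL'''(L_Xg,h,k)\equiv-\LL''(L_Xh,k)-\LL''(h,L_Xk)~.
\]
At an Einstein metric $\LL'\equiv0$ and $\LL''(h,k)\equiv-\ip h{\overline{DE_0k}}\vol_g$. So $\LL''$ depends only on the classes of its arguments modulo tensors $L_Xg$. Let $U(X,Y)$ be the class of $L_XL_Yg$, which is symmetric in $X,Y$. Then \eqref{eqn:L2} becomes
\begin{equation}\label{eqn:L2shell}
-12\,\LL_2\equiv r^{ab}r^{cd}\,\LL''\big(U(X_a,X_c),U(X_b,X_d)\big)~.
\end{equation}
The Koszul formula for $C_Y$ gives $L_XL_Yg=L_{H_YX}\,g-2\ip{C_Y(\cdot,\cdot)}X$. Hence
\begin{equation}\label{eqn:U}
U(X,Y)\quad\text{is represented by}\quad-2\ip{C_Y(\cdot,\cdot)}X~.
\end{equation}

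Up to terms of order two, the mixed second variation of \eqref{eqn:L2shell} is the sum of
\begin{align*}
\mathrm I&=2r^{ab}r^{cd}\,\LL''\big(U(v_a,X_c)+U(v_c,X_a),\,U(w_b,X_d)+U(w_d,X_b)\big)~,\\
\mathrm{II}&=4r^{ab}r^{cd}\,\LL''\big(U(v_a,w_c),\,U(X_b,X_d)\big)~.
\end{align*}
By \eqref{eqn:U} both have order at most four. The symbol is symmetric, being the leading symbol of a second variation. We compute it by inserting the waves $v\,e^{\ii\xi\cdot x}$ and $v\,e^{-\ii\xi\cdot x}$.

The corresponding symbol of $\LL''$ is $-\frac12\big(\ip{u'}{u'}-(\tr u')^2\big)$ on a symmetric tensor $u$. Define a quadratic form $P$ by
\[
P(v)=\ip{u'}{u'}-(\tr u')^2~,\qquad u=\ip{C_Z(\cdot,\cdot)}v~.
\]
In $\mathrm I$ the terms containing $r^{ab}\xi_a\xi_b$ or $r^{cd}\xi_c\xi_d$ vanish. Each of the other two terms contributes $2\cdot4\cdot(-1)\cdot(-\frac12)P(v)$, so $\mathrm I$ has symbol $8P(v)$. In $\mathrm{II}$ the leading part of $U(v_a,w_c)$ is $2\xi_a\xi_c\ip vv\,\xi\otimes\xi$. Thus $\mathrm{II}$ has symbol
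\[
-8\ip vv\,\overline{DE_0\,U(Z,Z)}(\xi,\xi)~.
\]

By \eqref{eqn:U} and the Leibniz rule, $U(Z,Z)$ is represented by $2\ip{\nabla Z}{\nabla Z}$ plus a curvature term which is algebraic in $Z$. In flat space $g+\epsilon\ip{\nabla Z}{\nabla Z}$ is the metric induced on the graph of $\sqrt\epsilon\,Z$. The Gauss equation then gives $\overline{DE_0\,U(Z,Z)}(\xi,\xi)=\tr P$; in particular the third derivatives of $Z$ cancel. In curved space they cancel up to commutators of covariant derivatives. All additional terms contain the curvature or $\Lambda$, involve at most two derivatives of $Z$, and are at most linear in $C_Z$.

It follows that $\sigma(\xi)$ depends only on the $3$-jet of $\varphi$. Up to a nonzero constant it equals
\[
P-(\tr P)\,g+(\text{terms of degree at most one in }C_Z)~.
\]
As $n\geq3$, there are orthonormal trace-free symmetric tensors $u_1,u_2$ on $\xi^\perp$. Fix the $2$-jet and take $C_Z=s(u_1\otimes e_1+u_2\otimes e_2)$ with $e_1,e_2$ orthonormal. Then $P-(\tr P)g$ has eigenvalues $-s^2$ and $-2s^2$, so $\sigma(\xi)$ is invertible for large $s$.
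\end{proof}

\begin{propo}\label{propo:D}
Equation {\rm(D)} is regular.
\end{propo}

\begin{proof}
Evaluate the bracket in \eqref{eqn:K} on three arbitrary vector fields, sum over their permutations with signs, apply $\tr\ric$, and integrate. This defines an alternating trilinear form $T$, whenever one argument has compact support. Up to terms of order two, the mixed second variation of $S_1$ is $\RR^{abc}T(L_av,L_bw,X_c)$.

Write $T(Y,\tilde Y,X)=\int Y\cdot G_X\tilde Y$, where $G_X$ is a differential operator from vector fields to covector densities. Terms containing the curvature contribute to $G_X$ only in order at most two. The other terms of the integrand are the cyclic sum of $\tr\ric\Theta(C_Y,C_{\tilde Y};H_X)$. By \eqref{eqn:y} and \eqref{eqn:ricTheta},
\begin{equation}\label{eqn:trTheta}
\begin{aligned}
\tr\ric\Theta={}&\ip vw\big(\ip{H\xi}\xi\ip\eta\eta-\ip{H\eta}\eta\ip\xi\xi\big)\\
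&+2\ip\xi w\,\big\langle Hv,\ip\eta\eta\xi-\ip\xi\eta\eta\big\rangle
-2\ip\eta v\,\big\langle Hw,\ip\xi\xi\eta-\ip\xi\eta\xi\big\rangle~.
\end{aligned}
\end{equation}
This vanishes for $\eta=-\xi$, so $G_X$ has order at most three. Its third order coefficients are linear in $C_X$ and $\nabla H_X$. By \eqref{eqn:HC}, its symbol is a universal expression $\kappa(g,C_X;\xi)$ which is algebraic in $g$ and linear in $C_X$. It is a symmetric form, because $G_X$ is skew-adjoint.

We can compute $\kappa$ in flat space. Take $e_1,e_2$ orthonormal and
\[
Y=v\,e^{\tau x^1}~,\qquad\tilde Y=v\,e^{-\tau x^1-x^2}~,\qquad X=e_1\,e^{x^2}~.
\]
In the term where $H$ comes from $X$ we have $H=e_1\odot e_2$, and the coefficient of $\tau^3$ in \eqref{eqn:trTheta} is $-2\ip vv-4v_1^2$. In each of the other two cyclic terms $H=\pm\tau\,e_1\odot v+O(1)$, and this coefficient is $2\ip vv+4v_1^2-2v_2^2$. Thus, up to sign,
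\begin{equation}\label{eqn:kappa}
\kappa(g,e_2\otimes e_2\otimes e_1;e_1)(v,v)=2\ip vv+4v_1^2-4v_2^2~,
\end{equation}
which is nondegenerate.

Since the $X_a$ commute, $\RR^{abc}L_aL_b=0$. Integration by parts gives
\[
\RR^{abc}\int L_av\cdot G_{X_c}L_bw=-\RR^{abc}\int v\cdot[L_a,G_{X_c}]\,L_bw~.
\]
This has order four, and its symbol is proportional to $\RR^{abc}\xi_b\,L_a\big(\kappa(g,C_c;\cdot)\big)(\xi)$. The tensor $L_aC_c$ is symmetric in $a,c$, so only the derivative of $g$ contributes. The symbol is therefore bilinear in the $H_a$ and the $C_c$, and depends only on the $3$-jet of $\varphi$.

Under a constant rescaling of $g$ the form $K$ is unchanged. Hence $\kappa$ is homogeneous of degree $n/2-1$ in $g$. Choose $\xi=e_1$ and $\alpha$ with $Z=\RR(\alpha,\xi,\cdot)\neq0$, and arrange that $L_ag=\alpha_ag$ and $C_Z=e_2\otimes e_2\otimes e_1$ at $x_0$. Then $\sigma(\xi)$ is a nonzero multiple of \eqref{eqn:kappa}.
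\end{proof}

This completes the proof of Theorem \ref{theo:local}.

\begin{rem}
In cases (A) and (C) the solutions are in general not Einstein metrics. Indeed, if the trace-free part of $E_1$ at $x_0$ vanished for all $3$-jets, then $\sigma(\xi)$ would have rank at most one. For a generic $3$-jet, the Ricci tensor of $g_\lambda$ therefore has a nonzero trace-free part at order $\lambda$.
\end{rem}

\begin{rem}
The Cauchy data for $\varphi$ in Lemma \ref{lem:phi} are $4n$ free functions of $n-1$ variables. If $N=M$ and the hypersurface is noncharacteristic for the identity map, we may take the data of the identity. Then $\varphi^*g$ and $g$ agree to second order along the hypersurface. In this situation \eqref{eqn:introB} does not restrict the initial data of general relativity, but determines the evolution of the lapse and shift.
\end{rem}

\section{\label{sec:global}Solutions near an initial hypersurface}

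In this section $E$ is one of the Ricci equations (A) and (C). Two difficulties arise in the proof of Theorem \ref{theo:global}. The linearized constraints need not be solvable on all of $\Sigma$, and $\det\sigma(\nu)$ may have zeros on $\Sigma$ which survive small perturbations of the $3$-jet. We treat these in turn. Let $s$ be an analytic tubular coordinate with $\Sigma\subset\{s=0\}$, and put $\nu=\dd s$.

\subsection{Solving the constraints algebraically}

\begin{propo}\label{propo:semiglobal}
Suppose that $\varphi$ is an analytic open embedding of a neighbourhood of $\Sigma$ in an analytic Einstein manifold, and that $\sigma(\nu)$ is invertible on all of $\Sigma$. Then, after changing $\varphi$ without changing its $2$-jet along $\Sigma$, there is a solution \eqref{eqn:solution} near $\Sigma$.
\end{propo}

\begin{proof}
Change the third derivative of $\varphi$ on $\Sigma$ by $t=\nu^{\otimes3}\otimes v$. By \eqref{eqn:deltaC}, $C_a$ changes by $\nu_a\,\nu\otimes\nu\otimes v$. Since $r$ and $\RR$ are antisymmetric, $\sigma(\nu)$ is unchanged and $E_1$ is affine in $v$. The change of $\bar E_1(\nu,\cdot)$ is exactly $\sigma(\nu)v$. So there is a unique $v$ for which $\bar E_1(\nu,\cdot)=0$ on $\Sigma$. Solve $\BB(\varphi^*g)=0$ with these Cauchy data. The local solutions glue by uniqueness. Put $g_0=\varphi^*g$.

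Suppose inductively that $\hat g=g_0+O(\lambda)$ satisfies
\begin{equation}\label{eqn:induction}
E(\hat g)=\lambda^ke+O(\lambda^{k+1})~,\qquad\beta e=0~,\qquad\bar e(\nu,\cdot)|_\Sigma=0~.
\end{equation}
For $k=1$ this holds with $\hat g=g_0$. Let $h$ solve $Wh=-e$ with zero Cauchy data. By Lemma \ref{lem:linear} (i), $E(\hat g+\lambda^kh)=\lambda^{k+1}\tilde e+O(\lambda^{k+2})$ for some $\tilde e$. Now apply $\exp(\lambda^kL_v)$ to $\hat g+\lambda^kh$. Since $E_0$ is natural, $\tilde e$ is replaced by $\tilde e+Av$, where
\[
Av=DE_1(L_vg_0)-L_vE_1(g_0)~.
\]
The operator $A$ has order three, and $\beta A$ has symbol $\sigma$. If $v$ vanishes to second order on $\Sigma$, then $\overline{Av}(\nu,\cdot)=\sigma(\nu)\,\partial_s^3v$ there. Choose $\partial_s^3v$ on $\Sigma$ so that $(\overline{\tilde e+Av})(\nu,\cdot)=0$, and solve $\beta Av=-\beta\tilde e$ with these Cauchy data. This gives \eqref{eqn:induction} for $k+1$.

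Every step solves Cauchy problems for the same two operators $W$ and $\beta A$. Cover $\Sigma$ by finitely many domains $\Omega(\omega,\delta)$ with last coordinate $s$. All the coefficients are holomorphic on these domains, and by uniqueness they agree on their real overlaps.
\end{proof}

\subsection{Removing the characteristic points}

For a fixed $2$-jet, $\sigma(\nu)$ is an affine function of the third derivative of $\varphi$. For a covector $k$ and vectors $a,b$, consider the increment
\begin{equation}\label{eqn:increment}
t=k^{\otimes3}\otimes a+(k\otimes k\otimes\nu+k\otimes\nu\otimes k+\nu\otimes k\otimes k)\otimes b~.
\end{equation}
Its contraction with a vector $Z$ tangent to $\Sigma$ is $k(Z)\,(k\otimes k\otimes a+(k\odot\nu)\otimes b)$. Let $\Delta_k(a,b)$ be the resulting change of $\sigma(\nu)$. We normalize $\nu$ to a unit covector $\xi$, complexifying if necessary. Increments containing two factors $\nu$ do not affect \eqref{eqn:sigmaA}, so in case (A) we may always take $k$ orthogonal to $\nu$.

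\begin{lem}\label{lem:tworows}
Let $k$ be non-null and orthogonal to $\nu$. Then $\Delta_k$ takes values in the space of linear maps $TM\to\operatorname{span}(\nu,k)$. It is onto this space in the following cases:
\begin{itemize}
\item[(A)] if $\pi(\nu,k)\neq0$;
\item[(C)] if $\RR^{abc}\nu_ak_bH_c$ is a nonzero multiple of an endomorphism sufficiently close to $\xi\otimes\xi$.
\end{itemize}
In case {\rm(A)}, $\Delta_k=0$ if $\pi(\nu,k)=0$.
\end{lem}

\begin{proof}
In case (A), \eqref{eqn:sigmaA} shows that $\Delta_k(a,b)$ is a multiple of $\pi(\nu,k)$ and that, after rescaling $a$ and $b$, it is the map $v\mapsto\ip kk\ip va\,\xi-\ip vb\,k$.

In case (C), polarize in $\eta\in\operatorname{span}(\nu,k)$. The statement about the values follows from \eqref{eqn:ricTheta}. For $H=\xi\otimes\xi$, formula \eqref{eqn:sigmaC} gives the map
\[
v\longmapsto-\tfrac12\ip kk\ip va\,\xi+\big(\ip vb+\ip v\xi\ip b\xi+\ip kv\ip a\xi\big)k~.
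\]
The coefficient of $\xi$ can be made any linear form by choosing $a$, and then the coefficient of $k$ by choosing $b$. Surjectivity is an open condition on $H$.
\end{proof}

We shall use Gromov's theorem on convex integration \cite[Section 2.4]{Gro86}; see also \cite{Spr98}. In the space of $j$-jets of sections of a vector bundle, a \emph{principal subspace} is an affine space of jets which differ by $k^{\otimes j}\otimes(\text{fibre})$, for a fixed covector $k$. An open set of jets is \emph{ample} if each path component of its intersection with any principal subspace has that whole subspace as its convex hull. The theorem states that an open ample set which admits a continuous section contains the $j$-jet of a $C^j$ section of the bundle.

\begin{proof}[Proof of Theorem \ref{theo:global} (i)]
The vector field $Z=\pi(\nu,\cdot)$ is tangent to $\Sigma$ and nowhere zero. For sections $a,b$ of $TM|_\Sigma$ put
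\[
\varphi(y,s)=\exp_{(y,s)}\big(a(y)+s\,(\nabla_Zb)(y)\big)~,
\]
where the vectors are transported parallel along the $s$-lines. The $2$-jet and the $3$-jet of $\varphi$ on $\Sigma$ are determined by those of $(a,b)$. Consider the open set of $3$-jets of $(a,b)$ for which the $2$-jet is small and $\sigma(\nu)$ is invertible.

This set is ample. Along the principal subspace of $k$, the third derivative of $\varphi$ changes by \eqref{eqn:increment}, with an extra factor $k(Z)$ in the second term. If $k(Z)=0$, then $\sigma(\nu)$ is constant on the subspace. Otherwise, by Lemma \ref{lem:tworows}, two rows of $\sigma(\nu)$ vary freely and the other $n-2$ are fixed. If the fixed rows are dependent, the intersection is empty. If they are independent, $\det\sigma(\nu)$ is the pullback of the $2\times2$ determinant by an affine surjection. Both components of $GL_2(\mathbb R)$ have the space of all matrices as their convex hull, which proves ampleness.

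The set also has a continuous section. Over the zero $2$-jet, the affine map from the third derivatives of $(a,b)$ to $c^{-1}\sigma(\nu)$ is surjective at every point, because the covectors $k$ with $k(Z)\neq0$ span $T^*\Sigma$. We can thus choose these third derivatives continuously so that $c^{-1}\sigma(\nu)=g$.

Gromov's theorem gives $C^3$ sections $a,b$ whose jets lie in the set. Since $\Sigma$ is compact and the set is open, we may replace them by analytic approximations. As $\varphi$ is close to the identity to first order along $\Sigma$, it is an embedding near $\Sigma$. Now apply Proposition \ref{propo:semiglobal}.
\end{proof}

For the $\RR$-flux, Lemma \ref{lem:tworows} applies only to some covectors $k$, so we construct the oscillations explicitly.

\begin{proof}[Proof of Theorem \ref{theo:global} (ii)]
Let $f:\mathbb T^{n-1}\to\mathbb R^n$ be an immersion given by trigonometric polynomials, obtained by approximating an embedded torus. Put $f_0=\partial_1f\times\cdots\times\partial_{n-1}f$. This has mean zero by Stokes' theorem. For a basis $k_1,\dots,k_{n-1}$ of constant covectors on the hyperplane, the matrix
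\[
\mathsf M(\theta)=\nu\otimes f_0(\theta)+\sum_jk_j\otimes\partial_jf(\theta)=\sum_l\mathsf M_l\,e^{\ii l\cdot\theta}
\]
is invertible for every $\theta$. The last sum runs over finitely many nonzero $l\in\mathbb Z^{n-1}$, and $\mathsf M_l$ takes values in $\operatorname{span}(\nu,k(l))$, where $k(l)=\sum_jl_jk_j$. Choose a constant covector $\alpha$ on the hyperplane with $\RR(\nu,\cdot,\alpha)\neq0$. For a generic basis $k_j$ we have $\RR(\nu,k(l),\alpha)\neq0$ for all these $l$.

Let $\mathbf n$ be a unit normal of $\iota$, and define
\[
\varphi_0(y,s)=\exp_{\iota(y)}\big(s\,e^{\rho\,\alpha\cdot y}\,\mathbf n(y)\big)~,\qquad\rho>0~.
\]
On $\Sigma$ we have $\varphi_0^*g=\pm e^{2\rho\,\alpha\cdot y}\dd s^2+\iota^*g$. For tangential $c$ this gives $H_c=2\rho\,\alpha_c\,\xi\otimes\xi+O(1)$ in orthonormal frames, uniformly in $\rho$. Fix $\rho$ so large that Lemma \ref{lem:tworows} applies to every $k(l)$ at every point of $\Sigma$. There are then complex valued analytic $a_l(y),b_l(y)$ with $\Delta_{k(l)}(a_l,b_l)=\mathsf M_l$.

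Put $\varphi=\varphi_0\circ(\mathrm{id}+V_\epsilon)$, where
\[
V_\epsilon(y,s)=\operatorname{Re}\sum_l\big(\ii\,\epsilon^{5/2}a_l(y)-\epsilon^{3/2}s\,b_l(y)\big)e^{\ii k(l)\cdot y/\epsilon}~.
\]
On $\Sigma$ the $2$-jet of $V_\epsilon$ is $O(\epsilon^{1/2})$. Up to $O(\epsilon^{1/2})$, its third derivative is the real part of the sum of the increments \eqref{eqn:increment} for $(k(l),a_l,b_l)$, multiplied by $\epsilon^{-1/2}e^{\ii k(l)\cdot y/\epsilon}$. Hence
\[
\sigma(\nu)=\epsilon^{-1/2}\big(\mathsf M(k_1\cdot y/\epsilon,\dots,k_{n-1}\cdot y/\epsilon)+o(1)\big)
\]
uniformly on $\Sigma$. For small $\epsilon$ this is invertible everywhere, $\varphi$ is an embedding near $\Sigma$, and $\varphi|_\Sigma$ is $C^2$-close to $\iota$. Proposition \ref{propo:semiglobal} completes the proof.
\end{proof}

\begin{thebibliography}{ABDMSW05}

\bibitem[AGS03]{AGS03}
N.~Arkani-Hamed, H.~Georgi and M.~D.~Schwartz, ``Effective field theory for massive gravitons and gravity in theory space,'' Annals Phys.\ {\bf 305}, 96 (2003) [arXiv:hep-th/0210184].

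\bibitem[Asc20]{Asc20}
P.~Aschieri, ``Cartan structure equations and Levi-Civita connection in noncommutative geometry,'' arXiv:2006.02761.

\bibitem[ABDMSW05]{ABDMSW05}
P.~Aschieri, C.~Blohmann, M.~Dimitrijevi\'c, F.~Meyer, P.~Schupp and J.~Wess, ``A gravity theory on noncommutative spaces,'' Class.\ Quant.\ Grav.\ {\bf 22}, 3511 (2005) [arXiv:hep-th/0504183].

\bibitem[AC10]{AC10}
P.~Aschieri and L.~Castellani, ``Noncommutative gravity solutions,'' J.\ Geom.\ Phys.\ {\bf 60}, 375 (2010) [arXiv:0906.2774].

\bibitem[ACD08]{ACD08}
P.~Aschieri, L.~Castellani and M.~Dimitrijevi\'c, ``Dynamical noncommutativity and Noether theorem in twisted $\phi^{\star4}$ theory,'' Lett.\ Math.\ Phys.\ {\bf 85}, 39 (2008) [arXiv:0803.4325].

\bibitem[ADMW06]{ADMW06}
P.~Aschieri, M.~Dimitrijevi\'c, F.~Meyer and J.~Wess, ``Noncommutative geometry and gravity,'' Class.\ Quant.\ Grav.\ {\bf 23}, 1883 (2006) [arXiv:hep-th/0510059].

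\bibitem[ADS18]{ADS18}
P.~Aschieri, M.~Dimitrijevi\'c \'Ciri\'c and R.~J.~Szabo, ``Nonassociative differential geometry and gravity with non-geometric fluxes,'' JHEP {\bf 1802}, 036 (2018) [arXiv:1710.11467].

\bibitem[BSS15]{BSS15}
G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo, ``Nonassociative geometry in quasi-Hopf representation categories I: Bimodules and their internal homomorphisms,'' J.\ Geom.\ Phys.\ {\bf 89}, 111 (2015) [arXiv:1409.6331].

\bibitem[BSS16a]{BSS16a}
G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo, ``Nonassociative geometry in quasi-Hopf representation categories II: Connections and curvature,'' J.\ Geom.\ Phys.\ {\bf 106}, 234 (2016) [arXiv:1507.02792].

\bibitem[BSS16b]{BSS16b}
G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo, ``Working with nonassociative geometry and field theory,'' PoS CORFU {\bf 2015}, 081 (2016) [arXiv:1601.07353].

\bibitem[Bes87]{Bes87}
A.~L.~Besse, ``Einstein Manifolds,'' Springer-Verlag, Berlin (1987).

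\bibitem[Blu15]{Blu15}
R.~Bluhm, ``Explicit versus spontaneous diffeomorphism breaking in gravity,'' Phys.\ Rev.\ D {\bf 91}, 065034 (2015) [arXiv:1401.4515].

\bibitem[BF16]{BF16}
R.~Blumenhagen and M.~Fuchs, ``Towards a theory of nonassociative gravity,'' JHEP {\bf 1607}, 019 (2016) [arXiv:1604.03253].

\bibitem[DK81]{DK81}
D.~M.~DeTurck and J.~L.~Kazdan, ``Some regularity theorems in Riemannian geometry,'' Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 14}, 249 (1981).

\bibitem[Gro86]{Gro86}
M.~Gromov, ``Partial Differential Relations,'' Springer-Verlag, Berlin (1986).

\bibitem[HJSS24]{HJSS24}
N.~Herceg, T.~Juri\'c, A.~Samsarov and I.~Smoli\'c, ``Metric perturbations in noncommutative gravity,'' JHEP {\bf 2406}, 130 (2024) [arXiv:2310.06038].

\bibitem[Kos04]{Kos04}
V.~A.~Kosteleck\'y, ``Gravity, Lorentz violation, and the standard model,'' Phys.\ Rev.\ D {\bf 69}, 105009 (2004) [arXiv:hep-th/0312310].

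\bibitem[MSS14]{MSS14}
D.~Mylonas, P.~Schupp and R.~J.~Szabo, ``Non-geometric fluxes, quasi-Hopf twist deformations and nonassociative quantum mechanics,'' J.\ Math.\ Phys.\ {\bf 55}, 122301 (2014) [arXiv:1312.1621].

\bibitem[OS09]{OS09}
T.~Ohl and A.~Schenkel, ``Cosmological and black hole spacetimes in twisted noncommutative gravity,'' JHEP {\bf 0910}, 052 (2009) [arXiv:0906.2730].

\bibitem[SS09]{SS09}
P.~Schupp and S.~Solodukhin, ``Exact black hole solutions in noncommutative gravity,'' arXiv:0906.2724.

\bibitem[Spr98]{Spr98}
D.~Spring, ``Convex Integration Theory,'' Birkh\"auser, Basel (1998).

\bibitem[VBV21]{VBV21}
E.~V.~Veliev, L.~Bubuianu and S.~I.~Vacaru, ``Decoupling and integrability of nonassociative vacuum phase space gravitational equations with star and R-flux parametric deformations,'' arXiv:2106.01869.

\bibitem[Wal85]{Wal85}
W.~Walter, ``An elementary proof of the Cauchy--Kowalevsky theorem,'' Amer.\ Math.\ Monthly {\bf 92}, 115 (1985).

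\end{thebibliography}
\end{document}
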